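# Differential rates with massive quarks from vacuum amplitudes: local cancellation at all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loop-tree duality causal unitary expresses differential rates as sums of phase-space residues of a vacuum amplitude. It has been tested on the decay of the Higgs boson into massive quarks at next-to-leading order. We prove that its soft singularities cancel locally at every order for the abelian corrections to $H\to Q\bar Q$ and $e^+e^-\to Q\bar Q$ without additional quark loops, below the threshold for a second pair. The result holds graph by graph, for Hölder continuous and binned observables. It gives absolutely convergent integrals in four dimensions and a power-law bound on the soft region. An explicit rotation of the virtual momenta removes all non-pinched thresholds from each residue. The Coulomb singularity imposes no condition through N$^3$LO. At order $N$, it suffices that the observable vanish as a power $r>N-4$ of the relative velocity of the pair.

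## 1. Introduction

The loop-tree duality (LTD) [1] integrates out the energy components of the loop momenta, so that virtual and real corrections share one integration domain. LTD causal unitary [2,3] obtains both as residues of a single vacuum amplitude. Ref. [4] reviews its master formula, shows how a double-collinear singularity cancels between two residues, and presents the decay $H\to q\bar q(g)$ at next-to-leading order (NLO). Here we ask whether the master formula converges at all orders for a non-constant observable.

Much is known about this question. In QED, soft factorisation gives the cancellation after a sum over diagrams [5]. Building on Soper's work [6], Local Unitarity [7,8] gives an all-order cancellation for each forward-scattering graph, and has recently been extended to hadronic collisions [9]. The argument of Ref. [7] constrains the observable in a neighbourhood of the pinched surfaces and treats soft points by power counting. Sterman and Venkata [10] obtain local infrared safety in time-ordered perturbation theory from Landau equations and power counting.

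Two further singularities must be controlled. Non-pinched thresholds do not match between residues for general observables, as Capatti and Hirschi pointed out [11]. The angular average proposed in Ref. [12] has been demonstrated for a squared one-loop amplitude. Massive quarks also have Coulomb singularities, which become non-integrable at high orders [13]. To our knowledge, none of these works gives a convergence estimate that is uniform in nested soft limits, overlapping thresholds and the Coulomb region.

We prove such an estimate for all graphs with one massive quark loop and any number of gluons without self-interactions. These graphs give the non-singlet $C_F^N$ terms, and they include the three-loop vacuum diagrams of Ref. [4]. The statement is local in the loop three-momenta, and we do not treat the ultraviolet limit. We borrow the rescaling of momenta from Refs. [6,7], the use of convex threshold surfaces from Ref. [14], local on-shell mass subtraction from Refs. [3,8], and the telescoping sum over cuts as used in Ref. [10].

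## 2. Fundamental concepts

### 2.1 The dual vacuum amplitude

A colour-singlet particle of mass $E=\sqrt s>2m$ decays at rest. The vacuum graph has one closed quark line of mass $m$, and $N\ge1$ massless gluons in Feynman gauge with both ends on that line. The decaying particle attaches at two vertices, *in* and *out*. The vertices are arbitrary constant matrices, so both $H$ and $\gamma^*$ are covered. The loop three-momenta are the gluon momenta $\mathbf k_e$ and the momentum $\mathbf p$ of a quark line adjacent to *in*.

Absorbing $\gamma^0$ into the vertices, the quark propagator is

$$
G(z,\mathbf q)=\frac{\Pi_+(\mathbf q)}{z-\omega}+\frac{\Pi_-(\mathbf q)}{z+\omega},\qquad \omega(\mathbf q)=\sqrt{\mathbf q^2+m^2},
$$

where $\Pi_\pm$ are the energy projectors. Integration over the loop energies gives

$$
\mathcal A_{\rm D}=\frac1{\prod_e2|\mathbf k_e|}\sum_{\text{time orderings}}\frac{\mathcal N}{\prod_{\text{states}}\lambda}. \tag{1}
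$$

This is the same function as the LTD representation [8]. The numerator $\mathcal N$ is a trace of projectors and constant matrices. A *state* is the set of lines present between two consecutive vertices. Its denominator $\lambda$ is the sum of their on-shell energies, with $E$ subtracted if the state lies after *in* and before *out*, and added in the opposite case.

A *pair state* lies after *in* and before *out* and has exactly two quark lines. The vertices in its past form an arc of the quark loop, extending from *in* along two *sides*. A gluon is *in flight* if exactly one of its ends belongs to the arc. Then

$$
\lambda=\omega(\mathbf q_1)+\omega(\mathbf q_2)+\sum_{\text{in flight}}|\mathbf k_e|-E .
$$

We integrate against an arbitrary smooth function $\chi$ of the loop three-momenta, supported in $|\mathbf k_e|\le k_{\max}$. It may be an ultraviolet cutoff, or it may select a small neighbourhood of any point. We assume

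$$
E<4m\qquad\text{or}\qquad Nk_{\max}<E/6. \tag{H}
$$

Then, near any zero of a pair denominator, the denominators of all non-pair states exceed a positive constant. For $E<4m$ this is immediate. In the second case every quark energy at such a zero is at least $(E-3Nk_{\max})/2$, so four of them exceed $E$. We consider final states with one pair, which for $E<4m$ are all final states.

Choose units with $k_{\max}\le1/2$. Let $\psi\ge0$ be smooth, supported in $[1/2,2]$, with $\sum_{j\in\mathbb Z}\psi(2^jx)=1$ for $x>0$. The factor $\prod_e\psi(|\mathbf k_e|/\sigma_e)$ defines a *cell* $\boldsymbol\sigma$ with dyadic scales $\sigma_e\le1$. We put

$$
\sigma=\min_e\sigma_e,\qquad \mathcal L=\log(2/\sigma).
$$

The symbol $\lesssim$ hides constants independent of the cell, and $c$ denotes small positive constants. All relevant momenta are bounded. Hence quark speeds are at most $v_{\max}<1$, and the Hessian $\omega''$ is uniformly positive.

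### 2.2 Mass renormalisation and phase-space residues

Let $\gamma$ be a one-particle-irreducible quark self-energy. Let $\Sigma_\gamma(z,\mathbf q)$ be its energy-integrated integrand, with its inner self-energies already subtracted. We subtract from it the local two-point vertex

$$
\delta_\gamma=\Sigma_\gamma(\omega,\mathbf q)\,\Pi_++\Sigma_\gamma(-\omega,\mathbf q)\,\Pi_- . \tag{2}
$$

Then $(\Sigma_\gamma-\delta_\gamma)G$ is regular at $z=\pm\omega$. With a Lorentz-invariant regulator, Eq. (2) integrates to the pole-mass counterterm. From now on $\mathcal A_{\rm D}$ includes these subtractions, and the factors $1/2|\mathbf k_e|$ are counted as part of the measure.

We organise the terms of Eq. (1) by their sequence of pair states.

- A *step* $W$ contains the vertices between two successive pair states, summed over orderings and counterterms. The vertices before the first pair state and after the last also form steps.
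- Two pair states are *twins* if they contain the same gluons and have identical quark momenta. The vertices between twins form a chain of self-energies on each side.
- A *block* $B(x)$ is the sum of all sequences of steps between two given twins with no third twin in between. Here $x$ is the common denominator of the twins.

A state between two twins is either a third twin or contains additional particles. Blocks are therefore nested or disjoint in time.

The denominators inside a block are $x+\Delta$, with $\Delta$ independent of $E$. Let $h$ be the sum of the scales of the block's own gluons in flight. Then

$$
{\rm Re}\,\Delta\gtrsim h\ \ \text{for pair states},\qquad {\rm Re}\,\Delta\gtrsim1\ \ \text{otherwise}. \tag{3}
$$

The first bound follows from $v_{\max}<1$. The second holds because a state with three quarks and total momentum $\mathbf q$ has energy at least $\sqrt{9m^2+\mathbf q^2}$. Both remain true for complex momenta with $|{\rm Im}\,\mathbf k_e|\le c\sigma_e$ and $|{\rm Im}\,\mathbf q|\le c$. The same bounds hold inside $\Sigma_\gamma(\pm\omega)$, with one-quark states in place of pair states.

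Define the *weight* $\|Y\|$ of a step, block or counterterm $Y$ as its norm multiplied by one factor $\sigma_e$ for each gluon end it contains. Let $\sigma_Y$ be the smallest of these scales.

**Lemma 1.** *In the complex domain above, $\|\delta_\gamma\|\lesssim\sigma_\gamma$, and hence $\|W\|\lesssim\sigma_W$. Every block satisfies $B(0)=0$. If its inner denominators obey $|\lambda|\gtrsim h$ for pair states and $|\lambda|\gtrsim1$ otherwise, then*

$$
\|B(x)\|\lesssim\min(|x|,\sigma_B). \tag{4}
$$

*Proof.* We use induction on the number of gluons, treating counterterms before blocks at each stage.

*The zero at $x=0$.* Take real momenta and regard the two chains of self-energies as dressed propagators from time $0$ to time $t>0$. By Eq. (2), each has at most a simple pole on the mass shell. Each is therefore a constant times $e^{-i\omega t}$, plus terms of higher frequency. The Laplace transform of their product has at most a simple pole at $x=0$.

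Now expand this transform in time orderings. Apart from regular terms, we obtain products $x^{-1}B_1x^{-1}\cdots B_jx^{-1}$ with regular factors at the two ends. One term is $x^{-2}B(x)$. All others contain only smaller blocks, and so have at most a simple pole by induction. Thus $B(0)=0$, and this extends to complex momenta by analyticity.

*The bound by $\sigma_B$.* Write $B$ as a sum over sequences of pair states joined by steps and inner blocks. Given $\mu>0$, call a state *low* if $|\lambda|\le\mu$. We claim:

> $(*)$ Between two consecutive low states there is a factor of weight $\lesssim\mu$.

If the two states are twins, they are joined by an inner block, and Eq. (4) applies by induction. Otherwise some gluon of $B$ is in flight in exactly one of them. Its scale is then $\lesssim\mu$, and one of its ends lies in a step between them. The second argument also applies between either end of $B$ and the nearest low state.

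So $j\ge1$ low states are accompanied by $j+1$ factors of weight $\lesssim\mu$. In addition, a factor containing an end of the softest gluon has weight $\lesssim\sigma_B$. Order the weights and denominators by size, and pair the $(j+1)$-th weight with the $j$-th denominator. This gives $\|B\|\lesssim\sigma_B$. The same count on a single quark line gives $\|\delta_\gamma\|\lesssim\sigma_\gamma$.

*The bound by $|x|$.* By Eq. (3), $B$ is analytic on the disc $|x|\le c\sigma_B$ and obeys the previous bound there. Schwarz's lemma gives $\|B(x)\|\lesssim|x|$ on the disc. Outside it, $\sigma_B\lesssim|x|$. ∎

A *final state* $J$ is a class of twins. Between its first and last occurrence we find factors $x^{-1}\prod(B(x)/x)$ with $x=\lambda_J$. The pole is therefore simple. Its phase-space residue $\mathcal A_{\rm D}(J)$ is a finite sum of terms

$$
\mathcal M\,Z\,\overline{\mathcal M},\qquad Z=\prod B'(0),\qquad \|Z\|\lesssim1 .
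$$

The amplitude $\mathcal M$ precedes the first twin and has denominators $\lambda-i\varepsilon$. The conjugate amplitude $\overline{\mathcal M}$ follows the last twin and has denominators $\lambda+i\varepsilon$. The limit $\varepsilon\to0$ is taken after integration.

### 2.3 Removing the complex prescription

Let $X$ be a real constant or linear vector field, and let $X^T=-X-{\rm div}X$. Suppose that $F$ is holomorphic along the complexified flow, and write $F_y=F\circ e^{-iyX}$ for $0\le y\le y_0$. Then $\partial_yF_y=-iXF_y$. Taylor's formula about $y_0$ and integration by parts give, for smooth compactly supported $\phi$,

$$
\int\phi F=\sum_{j=0}^n\frac{(iy_0)^j}{j!}\int\big[(X^T)^j\phi\big]F_{y_0}
+i\int_0^{y_0}\!dy\,\frac{(iy)^n}{n!}\int\big[(X^T)^{n+1}\phi\big]F_y . \tag{5}
$$

This is the standard construction of boundary values of holomorphic functions [15]. If $|F_y|$ is at most $y^{-n}$ times an integrable function, uniformly in $\varepsilon$, we may set $\varepsilon=0$ on the right. The resulting integrals converge absolutely.

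## 3. Differential observables from vacuum amplitudes

### 3.1 Master formula and main result

The contribution of one vacuum graph to the rate is

$$
\Gamma=\frac1{2E}\sum_J\int\frac{d^3p}{(2\pi)^3}\prod_e\frac{d^3k_e}{(2\pi)^3}\;\chi\,\mathcal A_{\rm D}(J)\,\mathcal O_J\,2\pi\delta(\lambda_J). \tag{6}
$$

The observable $\mathcal O$ is a bounded measurable function of the final quark momenta $\mathbf p_1,\mathbf p_2$ and gluon momenta, defined for any total energy. Let $\mathbf v_i=\mathbf p_i/\omega(\mathbf p_i)$ and $v=|\mathbf v_1-\mathbf v_2|$. For a final state with $n$ gluons, put

$$
d\Phi_n=\delta(\lambda_J)\,d^3p_1\prod_{\rm real}d^3k_e .
$$

Let ${\rm osc}_\zeta\mathcal O$ be the largest change of $\mathcal O$ when each momentum is moved by at most $\zeta$, and up to $N$ gluons of energy at most $\zeta$ are added. We impose two conditions.

**(O1)** For some $0<\beta\le1$ and all $n\le N$, $\ \int d\Phi_n\,{\rm osc}_\zeta\mathcal O\lesssim\zeta^\beta$.

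**(O2)** $|\mathcal O|\lesssim v^r$ for some $r\ge0$ with $r>N-4$.

Condition (O1) holds for every Hölder continuous observable that is unchanged by a gluon of zero energy. It also holds for a histogram bin of such an observable, provided a $\zeta$-neighbourhood of the bin edges has phase-space volume bounded by a positive power of $\zeta$. Condition (O2) is empty for $N\le3$. It holds at every order if pairs with $v$ below a fixed value are vetoed.

Let $\Gamma_{\boldsymbol\sigma,\nu}$ denote Eq. (6) restricted to the cell $\boldsymbol\sigma$, with $\mathcal O$ replaced by $\mathcal O^\nu=\mathcal O\,\psi(v/\nu)$ for dyadic $\nu\le4$.

**Theorem.** *Assume* (H), (O1) *and* (O2). *For every graph and every $\chi$ there are $C,\delta>0$ such that*

$$
\sum_\nu|\Gamma_{\boldsymbol\sigma,\nu}|\le C\,\sigma^\delta . \tag{7}
$$

*Each $\Gamma_{\boldsymbol\sigma,\nu}$ is a finite sum of integrals of the form (5) at $\varepsilon=0$, and Eq. (7) still holds when their integrands are replaced by their moduli.*

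There are $O(\mathcal L^{N-1})$ cells with a given smallest scale. Hence $\Gamma=\sum\Gamma_{\boldsymbol\sigma,\nu}$ converges absolutely in four dimensions. Discarding the cells with $\sigma<\sigma_0$ changes it by at most a positive power of $\sigma_0$.

We first bound each residue by logarithms. We then show that their sum gains a power.

### 3.2 A single phase-space residue

Fix a term $\mathcal MZ\overline{\mathcal M}$ of a final state with $n_J$ real gluons. A virtual gluon of $\mathcal M$ is *exchanged* if its ends lie on opposite sides of *in*, and *same-side* otherwise. At fixed final momenta, we rotate

$$
\mathbf k_e\to e^{-iy}\mathbf k_e\ \ \text{(same-side)},\qquad
\mathbf k_e\to e^{-iwy}\mathbf k_e\ \ \text{(exchanged)}, \tag{8}
$$

where $w$ is a small positive constant and $0\le y\le y_0$. In $\overline{\mathcal M}$ we rotate in the opposite direction. Let $X$ be the generator of this flow. It does not move the arguments of the observable.

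**Lemma 2.** *Let $\phi$ be supported in the cell and in $v\asymp\nu$, and be smooth in the virtual momenta. Let $[\phi]$ be the supremum of $|X^j\phi|$ over those momenta and over $j$ up to a fixed order depending on $N$. Then*

$$
\left|\int\phi\,\mathcal A_{\rm D}(J)\,\delta(\lambda_J)\right|\lesssim
\mathcal L^{2N}\,\nu^{-(N-n_J)}\int d\Phi_{n_J}\,[\phi]\prod_{\rm real}\sigma_e^{-3}. \tag{9}
$$

*Proof.* We treat $\mathcal M$, since $\overline{\mathcal M}$ is its mirror image. Fix a sequence of pair states, and orient each gluon from its earlier to its later end. If both ends belong to one step, either orientation will do.

*Denominators.* In a pair state of $\mathcal M$, the quark momenta are $\mathbf P_i+\mathbf K_i-\mathbf H_i$, where:

- $\mathbf P_i-\mathbf p_i$ is the momentum of the real gluons still to be emitted from side $i$;
- $\mathbf K_i$ is the sum over the future ends of exchanged gluons on side $i$, with $+\mathbf k_e$ for emission and $-\mathbf k_e$ for absorption;
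- $\mathbf H_i$ is the momentum of the same-side gluons in flight on side $i$.

Let $h$ and $f$ be the total energies of the same-side and exchanged gluons in flight. Using $\lambda_J=0$, we have

$$
\lambda=-\rho+f+\sum_i\big[\omega(\mathbf P_i+\mathbf K_i)-\omega(\mathbf P_i)\big]+\Delta,
$$

where

$$
\rho=\sum_{\text{real, not yet emitted}}|\mathbf k_e|-\sum_i\big[\omega(\mathbf P_i)-\omega(\mathbf p_i)\big],
$$

$$
\Delta=h+\sum_i\big[\omega(\mathbf P_i+\mathbf K_i-\mathbf H_i)-\omega(\mathbf P_i+\mathbf K_i)\big].
$$

Since $v_{\max}<1$, $\rho$ is comparable to the real energy not yet emitted.

Put $\tau=e^{-iwy}$. After the rotation,

$$
\frac\lambda\tau=-\frac\rho\tau+f+\sum_ig_i(\tau)+\frac\Delta\tau,\qquad
g_i(\tau)=\frac{\omega(\mathbf P_i+\tau\mathbf K_i)-\omega(\mathbf P_i)}{\tau}.
$$

The function $g_i$ is real on the real axis, and

$$
g_i'(\tau)=\int_0^1du\,u\;\mathbf K_i\cdot\omega''(\mathbf P_i+u\tau\mathbf K_i)\,\mathbf K_i .
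$$

Near $\tau=1$ this has real part at least $c|\mathbf K_i|^2$. Hence ${\rm Im}\,g_i\le-cy|\mathbf K_i|^2$. Also ${\rm Im}(-\rho/\tau)\le-cy\rho$.

The derivative of $\Delta$ under a real dilation of the same-side gluons is at least $(1-v_{\max})h$. Moreover, $\Delta$ and its first two derivatives under either dilation are $O(h)$. Choosing $w$ and then $y_0$ small gives ${\rm Im}(\Delta/\tau)\le-cyh$. With $K^2=|\mathbf K_1|^2+|\mathbf K_2|^2$, we obtain

$$
{\rm Im}\,\frac{\lambda-i\varepsilon}{\tau}\le-cy\,(\rho+K^2+h)-c\varepsilon .
$$

No pole is crossed. Furthermore, $\lambda/\tau$ differs by $O(\rho+K^2+h)$ from the eikonal expression

$$
L=f+\mathbf v_1\cdot\mathbf K_1+\mathbf v_2\cdot\mathbf K_2 .
$$

Combining the two facts gives the basic estimate

$$
|\lambda-i\varepsilon|\ge cy\,(d+h),\qquad d=|L|+\rho+K^2 . \tag{10}
$$

In the rest of this proof we suppress powers of $1/y$. Their total is bounded in terms of $N$, so Eq. (5) absorbs them.

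*Same-side gluons.* Sum everything between twins into blocks. By Eq. (10), Lemma 1 applies to them. Call a step *special* if it contains *in* or an end of a real or exchanged gluon. Its weight is bounded by the product of the scales of those ends.

The special steps divide the states into runs, and $d$ is constant on each run. Observation $(*)$ holds within a run. Thus $j$ low states are accompanied by $j-1$ factors of weight $\lesssim\mu$, and they also imply $d\lesssim\mu$. Ordering by size as before, the product of the weights in the run, divided by the product of its denominators, is $\lesssim1/d$.

The last run ends in the final state. This state has no denominator in $\mathcal M$ and can be counted as low for every $\mu$, so that run contributes $\lesssim1$. The integrand of $\mathcal M$ is therefore bounded by

$$
\prod_{\text{same-side}}\sigma_e^{-2}\ \prod_j\frac1{d_j}. \tag{11}
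$$

Here $j$ runs over the special steps after the first, and $d_j$ belongs to the state just before step $j$. The same-side integrations, with measure $d^3k_e/|\mathbf k_e|$, give $O(1)$. So do those in $Z$.

*Real gluons.* If step $j$ contains an end of a real gluon $e$, then $d_j\ge\rho\gtrsim\sigma_e$. These steps contribute at most $\prod_{\rm real}\sigma_e^{-1}$.

*Exchanged gluons.* Consider the remaining steps. Put $u_{e,i}=|\mathbf k_e|-\mathbf v_i\cdot\mathbf k_e$. Then

$$
L_j=\sum_{\text{future ends }(e,i)}\pm\,u_{e,i},
$$

with $+$ for absorption and $-$ for emission. Each step contains an end of its own. The $L_j$ can therefore replace some of the $u_{e,i}$ as coordinates, by a triangular transformation with unit Jacobian.

Write $d^3k/2|\mathbf k|=d^4k\,\delta_+(k^2)$, and integrate over the plane Minkowski-orthogonal to $(1,\mathbf v_1)$ and $(1,\mathbf v_2)$. The resulting density in $(u_{e,1},u_{e,2})$ is at most

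$$
\frac{\pi}{\sqrt{v^2-|\mathbf v_1\times\mathbf v_2|^2}}\le\frac{\pi}{v\sqrt{1-v_{\max}^2}}\lesssim\frac1\nu . \tag{12}
$$

If $\rho>0$ or $f>0$, then $d_j\gtrsim\sigma^2$, because $f\lesssim|L|+K$. In the other states $\mathbf K_1=-\mathbf K_2$ is a sum over a non-empty set of exchanged gluons. These sets are strictly nested, so the corresponding vectors are independent integration variables.

Where all these vectors have length at least $\sigma^{5N}$, we have $d_j\gtrsim|L_j|+\sigma^{10N}$. Each $L_j$ integration then gives a factor $\mathcal L$, and each exchanged gluon gives $1/\nu$.

Where one of them is shorter, use $d_j\ge K^2$ for all the states with $\rho=f=0$. The other denominators and the factors $1/|\mathbf k_e|$ cost at most $\sigma^{-5N}$. The integrals $\int d^3K/K^2$ converge, and the one over the short vector supplies $\sigma^{5N}$. This region contributes $O(1)$.

In $\mathcal M$ and $\overline{\mathcal M}$ together there are at most $N-n_J$ exchanged gluons and at most $2N$ logarithms. Each real gluon has $\sigma_e^{-1}$ from each amplitude and one more from the measure. This proves Eq. (9). ∎

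Now take $\phi=\chi\,\mathcal O^\nu\prod_e\psi(|\mathbf k_e|/\sigma_e)$. At fixed real gluon momenta the two-body phase space is bounded, so the integral in Eq. (9) is $O(1)$.

For small $\nu$, energy conservation and $E>2m$ require a real gluon of energy $\gtrsim1$. In particular, $n_J\ge1$. Use the delta function to fix that energy at fixed $\mathbf p_1-\mathbf p_2$. The Jacobian is bounded because $v_{\max}<1$. The integral over $|\mathbf p_1-\mathbf p_2|\lesssim\nu$ gives $\nu^3$. By (O2),

$$
|\Gamma_{\boldsymbol\sigma,\nu}|\lesssim\mathcal L^{2N}\,\nu^{\,r+4-N}. \tag{13}
$$

### 3.3 Cancellation among phase-space residues

**Lemma 3.** *There are constants $b>1$ and $c>0$ with the following property. If $\eta\le c\nu$, $\sigma\le\eta^b$, and no scale $\sigma_e$ lies in $(\eta^b,\eta]$, then*

$$
|\Gamma_{\boldsymbol\sigma,\nu}|\lesssim\eta\,\mathcal L^{2N}. \tag{14}
$$

*Proof.* Call a gluon *soft* if $\sigma_e\le\eta^b$ and *hard* otherwise. Put two final states in the same *family* $\mathcal C$ if they coincide or become twins when the soft gluons are deleted. Setting the soft loop momenta to zero gives common final momenta and a common denominator $\lambda_{\mathcal C}$ for the family.

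Let $\zeta=\eta^a$ with $a=(4N+8)/\beta$. We take $b\ge2a$ and fix it at the end. Smooth $\mathcal O^\nu$ by convolution on the scale $\zeta$, and evaluate it on the common momenta. Multiply by a smooth cutoff equal to one for $|\lambda_{\mathcal C}|\le\eta^6$ and zero for $|\lambda_{\mathcal C}|\ge2\eta^6$. Call the result $\mathcal O_{\mathcal C}$. For $J\in\mathcal C$ we split

$$
\mathcal O^\nu_J=(\mathcal O^\nu_J-\mathcal O_{\mathcal C})+\mathcal O_{\mathcal C}.
$$

*The difference.* On the surface $\lambda_J=0$ the cutoff equals one. Under a common dilation of all hard momenta, the derivative of $\lambda_{\mathcal C}$ is

$$
\lambda_{\mathcal C}+E-\sum_i\frac{m^2}{\omega(\mathbf p_i)}\ \ge\ \lambda_{\mathcal C}+E-2m. \tag{15}
$$

At fixed soft momenta, a dilation by $1+O(\eta^b)$ therefore maps $\lambda_J=0$ to $\lambda_{\mathcal C}=0$, with bounded Jacobian. In terms of the image point,

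$$
|\mathcal O^\nu_J-\mathcal O_{\mathcal C}|\lesssim{\rm osc}_{C\zeta}\mathcal O+\zeta/\nu .
$$

At fixed final momenta of $J$, the function $\mathcal O_{\mathcal C}$ depends on the virtual momenta only through the soft ones. So $X^j\mathcal O_{\mathcal C}=O(\eta^b/\zeta)$ for $j\ge1$.

In Eq. (9), the soft real gluons integrate to $O(1)$. The hard ones and the power of $\nu$ cost at most $\eta^{-4N}$. By (O1), the difference contributes at most

$$
\mathcal L^{2N}\eta^{-4N}\big(\zeta^\beta+\zeta/\eta+\eta^b/\zeta\big)\lesssim\eta\,\mathcal L^{2N}.
$$

*A direction for the common part.* Since $\mathcal O_{\mathcal C}$ is smooth, we may work with one time ordering and one choice of counterterms. Call a pair state *early* if it precedes all states of $\mathcal C$, and *late* if it follows them all. Any other pair state outside $\mathcal C$ contains an additional hard gluon. By Eq. (3), its denominator is $\gtrsim\eta$.

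Set the soft momenta to zero for the moment. At fixed final momenta, define

$$
X_{\rm early}=\sum_e\mathbf k_e\cdot\frac{\partial}{\partial\mathbf k_e}
+\eta^3\sum_{e\ \rm exchanged}\frac{\mathbf v_1-\mathbf v_2}{v}\cdot\frac{\partial}{\partial\mathbf k_e}.
$$

The sums run over hard gluons with both ends before the first state of $\mathcal C$. Exchanged momenta are now oriented from side 1 to side 2.

Consider an early state with $|\lambda|\le\eta^6$, and let $Q$ be the norm of the virtual part of its two quark momenta. Its denominator is convex in the virtual momenta, and equals $\lambda_{\mathcal C}-\rho$ when they vanish. By uniform convexity of $\omega$, the first sum in $X_{\rm early}\lambda$ is at least

$$
\rho+cQ^2-3\eta^6 .
$$

The second sum is $O(\eta^3)$. There are three cases.

1. A hard real gluon has not yet been emitted. Then $\rho\gtrsim\eta$.
2. All have been emitted, and a hard virtual gluon is in flight. Then $\lambda-\lambda_{\mathcal C}\ge c\eta-CQ$, which forces $Q\gtrsim\eta$.
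3. Neither holds. Since the state is not in $\mathcal C$, at least one hard exchange lies in its future. The second sum is then at least $\eta^3(v-CQ)$. Here $v\gtrsim\eta$, and $C\eta^3Q\le cQ^2+C'\eta^6$.

In every case $X_{\rm early}\lambda\gtrsim\eta^4$. Define $X_{\rm late}$ in the same way from *out*. Neither field changes the denominators of $\mathcal C$ or those on the other side of it.

Let $X_0$ be the dilation of all hard loop momenta, and put

$$
X_\pm=X_{\rm early}-X_{\rm late}\pm\eta^5X_0 .
$$

Along $X_\pm$, small early denominators increase and small late ones decrease. By Eq. (15), those of $\mathcal C$ increase along $X_+$ and decrease along $X_-$. All these rates are $\gtrsim\eta^5$.

*The bound on the common part.* Let $F_\pm$ be the chosen term of Eq. (1), with prescription $-i0$ for early states, $+i0$ for late states, and $\mp i0$ for the states of $\mathcal C$.

Cover the hard variables by balls of radius $\eta^8$, with a smooth partition of unity. In each ball freeze $X_\pm$ at its value at the centre. Second derivatives of the denominators in the hard variables are $O(1/\eta)$. Restoring the soft momenta changes their values and first derivatives by $O(\eta^b)$. Hence, after the shift $-iyX_\pm$ with $0<y\le\eta^8$, every denominator has modulus $\gtrsim y\eta^5$. The small ones move in the direction required by their prescription.

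Apply Eq. (5). Each derivative of the test function costs at most $1/\zeta$. The measure gives $\sigma_e^2$ for each gluon outside a counterterm, and Lemma 1 gives $\sigma_\gamma$ for each counterterm. One of these factors is at most $\sigma$. Thus

$$
\left|\int\chi\,\mathcal O_{\mathcal C}\,F_\pm\prod_e\psi(|\mathbf k_e|/\sigma_e)\right|\lesssim\sigma\,\eta^{-a'}, \tag{16}
$$

where $a'$ depends only on $N$ and $\beta$. Choosing $b\ge\max(2a,a'+1)$ makes this $O(\eta)$.

*The sum over the family.* It remains to show that the residues of $\mathcal C$ add up to $-i(F_+-F_-)$. This is a local statement. At a given point, the final states of $\mathcal C$ that are on shell do not interleave in time, because a state between two twins is another twin or has higher energy.

Change their prescriptions from $+i0$ to $-i0$, one final state at a time, beginning with the earliest. Each change produces a factor

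$$
(\lambda_J-i0)^{-j}-(\lambda_J+i0)^{-j},
$$

where $j$ counts the twins in the ordering. The denominators on either side have the prescriptions of Section 2.2. After summing over orderings and counterterms, Lemma 1 reduces this to $2\pi i\,\delta(\lambda_J)\mathcal A_{\rm D}(J)$.

All intermediate products are well defined, in whatever order the limits $\varepsilon\to0$ are taken. Indeed, the construction of $X_\pm$, with no gluon declared soft and with $\eta$ replaced by a number much smaller than $\sigma$, supplies a valid shift for each of them. The sum therefore telescopes, and Eq. (16) completes the proof. ∎

### 3.4 Completion of the proof and the Coulomb condition

For $\sigma<1$, put $\eta_j=\sigma^{b^{-j}}$. The $N$ intervals $(\eta_{j-1},\eta_j]$, $j=1,\dots,N$, are disjoint and lie above $\sigma$. At most $N-1$ scales exceed $\sigma$, so one interval contains none. Its upper end $\eta$ satisfies $\sigma\le\eta^b$ and $\eta\le\eta_N$.

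Use Eq. (14) for $\nu\ge\eta_N/c$, and Eq. (13) for smaller $\nu$. Since $r+4-N>0$,

$$
\sum_\nu|\Gamma_{\boldsymbol\sigma,\nu}|\lesssim\mathcal L^{2N+1}\eta_N+\mathcal L^{2N}\eta_N^{\,r+4-N}\lesssim\sigma^\delta
$$

for any $\delta<b^{-N}\min(1,r+4-N)$. For $\sigma=1$, Eq. (13) suffices. Every estimate was made on the moduli of the integrands in Eq. (5). This proves the theorem. ∎

The exponent in (O2) agrees with known threshold behaviour. The following comparison relies on standard non-relativistic factorisation and is not part of the theorem. When an S-wave pair recoils against one hard gluon, the leading terms of the abelian rate are given by the Sommerfeld factor

$$
\frac{Y}{1-e^{-Y}},\qquad Y=\frac{2\pi\alpha}{v_{\rm rel}},
$$

where $\alpha$ is the abelian coupling and $v_{\rm rel}\asymp v$ is the relative velocity in the pair frame; see, for example, Ref. [13]. All even powers of $Y$ have non-zero coefficients. For odd $N\ge5$, the observable $v^r$ therefore leads to

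$$
\int_0dv\;v^{\,2+r-(N-1)},
$$

which diverges precisely when $r\le N-4$. At these orders the exponent in (O2) cannot be lowered. In particular, the Lipschitz observable $\mathcal O=v$ has a divergent coefficient at $N=5$, although it is soft and collinear safe.

## 4. Conclusions

We have extended the NLO demonstration of LTD causal unitary for massive quarks to a convergence theorem at all orders in the abelian sector without additional quark loops. The cancellation holds for each vacuum graph with its local mass counterterms, and in every bounded region of the loop three-momenta allowed by (H). It includes exact recoil, arbitrary hierarchies of soft scales and binned observables.

The three types of singularity are controlled in different ways. Soft singularities cancel within families of residues. Non-pinched thresholds need not match between residues, because the rotation (8) removes them from each one. Coulomb singularities are governed by the condition $r>N-4$.

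The theorem does not cover gluon self-interactions, additional quark loops, hard gluons when $E\ge4m$, or the limit $k_{\max}\to\infty$. The exponent $\delta$ is far from optimal, and we make no claim about numerical efficiency.

## References

[1] S. Catani, T. Gleisberg, F. Krauss, G. Rodrigo and J.-C. Winter, JHEP 09 (2008) 065, arXiv:0804.3170.

[2] S. Ramírez-Uribe, P. K. Dhani, G. F. R. Sborlini and G. Rodrigo, Phys. Rev. Lett. 133 (2024) 211901, arXiv:2404.05491.

[3] LTD Collaboration, S. Ramírez-Uribe et al., JHEP 01 (2025) 103, arXiv:2404.05492.

[4] D. F. Rentería-Estrada, *Theoretical predictions to differential cross sections and decay rates from the loop-tree duality*, arXiv:2411.05594.

[5] F. Bloch and A. Nordsieck, Phys. Rev. 52 (1937) 54; D. R. Yennie, S. C. Frautschi and H. Suura, Ann. Phys. 13 (1961) 379; G. Grammer and D. R. Yennie, Phys. Rev. D 8 (1973) 4332.

[6] D. E. Soper, Phys. Rev. D 62 (2000) 014009, arXiv:hep-ph/9910292.

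[7] Z. Capatti, V. Hirschi, A. Pelloni and B. Ruijl, JHEP 04 (2021) 104, arXiv:2010.01068.

[8] Z. Capatti, V. Hirschi and B. Ruijl, *Local Unitarity: cutting raised propagators and localising renormalisation*, arXiv:2203.11038.

[9] Z. Capatti and L. Huber, *The KLN theorem meets collinear factorisation: Local Unitarity for hadronic cross-sections*, arXiv:2611.13184.

[10] G. Sterman and A. Venkata, *Local infrared safety in time-ordered perturbation theory*, arXiv:2309.13023.

[11] Z. Capatti and V. Hirschi, *Comment to: "Rewording Theoretical Predictions at Colliders with Vacuum Amplitudes"*, arXiv:2611.13087.

[12] S. Ramírez-Uribe, P. K. Dhani, G. F. R. Sborlini and G. Rodrigo, *On the analytic continuation and matching of threshold singularities from Vacuum Amplitudes*, arXiv:2609.09202.

[13] M. Beneke and P. Ruiz-Femenía, *Threshold singularities, dispersion relations and fixed-order perturbative calculations*, arXiv:1606.02434.

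[14] Z. Capatti, V. Hirschi, D. Kermanschah, A. Pelloni and B. Ruijl, JHEP 04 (2020) 096, arXiv:1912.09291.

[15] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, Section 3.1.
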